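\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Directed graphs and coprime actions]{The Hrushovski property for directed graphs and coprime actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 3$, the class of finite directed graphs with no independent set of size $n$ fails to have the Hrushovski property. This settles an infinite family of cases in Cherlin's list of homogeneous directed graphs. Allowing larger independent sets in the extension does not help: removing a matching from a tournament can force independent sets of exponential size. This answers, for all $n\geq3$, a question of Hubi\v{c}ka, Jahel, Kone\v{c}n\'y and Sabok. We also show that all conjugacy classes in the automorphism groups of the corresponding Fra\"iss\'e limits are meager.
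\end{abstract}

\maketitle

\section{Introduction}

Hrushovski \cite{hru} proved that every finite graph $A$ is an induced subgraph of a finite graph $B$ whose automorphisms extend all partial isomorphisms of $A$. For structures of any kind, we call such a finite $B$ a \emph{witness} for $A$. If only the partial isomorphisms in a given family are required to extend, we speak of a witness for that family. A class of finite structures has the \emph{Hrushovski property}, or \emph{EPPA}, when each of its members has a witness in the class. Herwig \cite{herwig} established the property for $K_n$-free graphs and for Henson's classes of directed graphs. General sufficient conditions are due to Herwig and Lascar \cite{hl}, Hodkinson and Otto \cite{ho}, and Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il \cite{hkn}.

Much of the interest in the property comes from automorphism groups of Fra\"iss\'e limits. A Polish group $G$ has \emph{ample generics} if its action on $G^m$ by simultaneous conjugation has a comeager orbit for every $m$. This implies the small index property and automatic continuity, and the Hrushovski property is the usual route to it \cite{hhls,kr}. The Hrushovski property also makes the automorphism group amenable, so the standard way to refute it is to refute amenability.

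The countable homogeneous directed graphs were listed by Cherlin \cite{cherlin}, and Pawliuk and Soki\'c \cite{ps} determined which of them have amenable automorphism groups. Hubi\v{c}ka, Jahel, Kone\v{c}n\'y and Sabok \cite{hjks} then proved the Hrushovski property for multipartite and semigeneric tournaments. Their paper leaves undecided the double covers of tournaments and the classes
$$\K_n=\{\text{finite directed graphs with no independent set of size }n\},\qquad n\geq 2.$$
The Fra\"iss\'e limit $\Gamma_n$ of $\K_n$ has an amenable automorphism group \cite{ps}. The class $\K_2$ consists of the tournaments, for which the question goes back to Herwig and Lascar \cite{hl}; see Huang, Pawliuk, Sabok and Wise \cite{hpsw} for partial results and Etedadialiabad and Gao \cite{eg} for a reformulation. The following weakening was proposed as a more approachable problem.

\begin{question}[{\cite[Question 1.8]{hjks}}]\label{question}
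For which $n\geq 2$ is there an $\ell$ such that every member of $\K_n$ has a witness in $\K_\ell$?
\end{question}

We show that there is no such $\ell$ for any $n\geq3$. Note that a tournament with a matching removed belongs to $\K_3$, and hence to $\K_n$ for all $n\geq 3$.

\begin{theorem}\label{main}
For every $k\geq1$ there is a directed graph on $14k+1$ vertices, obtained from a tournament by removing a matching, such that each of its witnesses contains an independent set of size $4^k$. In particular, $\K_n$ does not have the Hrushovski property for any $n\geq 3$.
\end{theorem}

The bound is optimal up to the base of the exponential, since every directed graph on $m$ vertices has a witness on $m3^{m-1}$ vertices (Proposition \ref{upper}). Our results do not decide the case of tournaments or of their double covers.

If the witness has to stay in $\K_n$, a much smaller example suffices. It shows that the theorem of \cite{hpsw} on partial isomorphisms with disjoint domains and disjoint ranges has no analogue beyond tournaments. It also rules out a generic automorphism, which the random tournament does have.

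\begin{theorem}\label{generic}
Let $n\geq3$.
\begin{itemize}
\item[(i)] There is a member of $\K_n$ on $n+1$ vertices with a single partial isomorphism that has no witness in $\K_n$.
\item[(ii)] Every conjugacy class of $\Aut(\Gamma_n)$ is meager. In particular, $\Aut(\Gamma_n)$ does not have ample generics.
\end{itemize}
\end{theorem}

Theorem \ref{main} comes from a statement about finite permutation groups. Two distinct points are \emph{swapped} by a group if one of its elements interchanges them. Vertices swapped by the automorphism group of a directed graph are never adjacent, so we look for large sets of pairwise swapped points. The difficulty is that partial isomorphisms control only a quotient of the action on a witness, and swaps need not lift from a quotient. The next theorem says that elements of suitable odd order force many swaps all the same. We write $G^Y$ for the permutation group induced by $G$ on $Y$.

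\begin{theorem}\label{groups}
Let $G$ be a finite group and let $X\to Y$ be an equivariant map of finite $G$-sets, where $G^Y$ has a transitive normal $2$-subgroup. Let $r$ be an odd prime such that $2$ has odd order modulo $r$, and let $T$ be an $r$-subgroup of $G$ that fixes a point of $X$. Then $X$ contains at least $|T^Y|^{3/4}$ points any two of which are swapped by $G$.
\end{theorem}

The condition on $r$ is exactly the right one. In Section \ref{sec:eppa} we define, for every odd prime $r$ and every $k\geq 1$, a directed graph $A_{r,k}\in\K_3$ on $2rk+1$ vertices with a family $\Phi_{r,k}$ of $2k$ partial isomorphisms.

\begin{theorem}\label{parity}
Let $d$ be the order of $2$ modulo $r$.
\begin{itemize}
\item[(i)] If $d$ is odd, then every witness for $\Phi_{r,k}$ has an independent set of size at least $r^{3k/4}$.
\item[(ii)] If $d$ is even, then $\Phi_{r,k}$ has a witness in $\K_3$.
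\end{itemize}
\end{theorem}

Thus the construction gives no obstruction for $r=3$ or $r=5$, and gives Theorem \ref{main} for $r=7$.

The passage to a minimal invariant subgroup in the proof of Theorem \ref{groups} is modelled on the reduction of Hall and Higman \cite{hh}. The closest earlier use of coprime actions in this area is by Kone\v{c}n\'y \cite{konecny}, who refutes the Hrushovski property for classes of hypertournaments of higher arity. His argument involves the Klein four-group acting on groups of odd order, whereas here a group of odd order acts on a $2$-group.

\section{Preliminaries}\label{sec:prelim}

A \emph{directed graph} is a set with an irreflexive antisymmetric relation $\to$. Vertices $x,y$ are \emph{adjacent} if $x\to y$ or $y\to x$, and a set is \emph{independent} if no two of its vertices are adjacent. A \emph{partial isomorphism} is an isomorphism between two induced subgraphs.

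\begin{definition}
For a group $G$ acting on a finite set $X$, let $s(G,X)$ be the largest size of a subset of $X$ in which any two distinct points are swapped by $G$.
\end{definition}

\begin{lemma}\label{orient}
Let $G$ act on a finite set $X$. Every $G$-invariant directed graph on $X$ has an independent set of size $s(G,X)$. There is a $G$-invariant directed graph on $X$ in which two distinct vertices are adjacent unless they are swapped.
\end{lemma}

\begin{proof}
An automorphism cannot reverse an edge, which gives the first assertion. If distinct points $x,y$ are not swapped, then $(x,y)$ and $(y,x)$ lie in different orbits. Choose one orbit from each such pair of orbits, and take the union of the chosen orbits as the edge relation.
\end{proof}

When a group $T$ acts on a group $P$ by automorphisms, we work in $PT=P\rtimes T$. We write $C_P(T)$ for the subgroup of fixed points, and $[P,T]$ for the subgroup generated by the elements $g^{-1}tgt^{-1}$ with $g\in P$ and $t\in T$. The latter is normal in $PT$. If $PT$ acts on a set and $T$ fixes a point $x$, then $tgx=tgt^{-1}x$, so
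\begin{equation}\label{trivial}
T\text{ acts trivially on }Px\quad\text{if and only if}\quad [P,T]\text{ fixes }x.
\end{equation}

Apart from the theorems of Sylow and Maschke, we need one standard fact on coprime actions.

\begin{theorem}[{\cite[Section 5.3]{gorenstein}}]\label{coprime}
If a finite group $T$ of odd order acts on a finite $2$-group $P$, then $P=[P,T]\,C_P(T)$ and $[[P,T],T]=[P,T]$.
\end{theorem}

\section{Linear groups}

\begin{definition}
An odd prime $r$ is \emph{skew} if the order of $2$ modulo $r$ is odd. Equivalently, $-1$ is not a power of $2$ modulo $r$.
\end{definition}

Every prime $r\equiv7\pmod 8$ is skew, because $2$ is a square modulo $r$ and $-1$ is not.

\begin{lemma}\label{forms}
Let $r$ be skew, let $T$ be a finite $r$-group and let $V$ be a nontrivial irreducible $\F_2T$-module. Then every $T$-invariant quadratic form $q:V\to\F_2$ is zero.
\end{lemma}

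\begin{proof}
We may assume that $T$ acts faithfully. Let $z$ be a central element of order $r$. By Schur's lemma, the algebra $\F_2[z]$ of endomorphisms of $V$ is a field. The eigenvalues of $z$ are therefore of the form $\zeta^{2^i}$ for a single primitive $r$-th root of unity $\zeta$. Since $r$ is skew, $\zeta^{-1}$ is not among them, so $V$ is not isomorphic to its dual. By irreducibility, $V$ has no nonzero invariant bilinear form.

Applied to $q(u+v)+q(u)+q(v)$, this shows that $q$ is linear. Applied then to $q(u)q(v)$, it shows that $q=0$.
\end{proof}

\begin{lemma}\label{order}
If $r$ is skew and $V$ is a finite vector space over $\F_2$, then every $r$-subgroup of $\mathrm{GL}(V)$ has order at most $|V|^{4/3}$.
\end{lemma}

\begin{proof}
Let $d\geq3$ be the order of $2$ modulo $r$ and let $m=\lfloor\dim V/d\rfloor$. Write $a_r$ for the largest power of $r$ dividing $a$. The prime $r$ divides $2^i-1$ only when $d$ divides $i$, and $(2^{dj}-1)_r=(2^d-1)_r\,j_r$. Hence
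$$|\mathrm{GL}(V)|_r=\big((2^d-1)_r\big)^m(m!)_r\leq 2^{dm}r^{m/(r-1)}\leq 2^{(d+1)m}\leq|V|^{4/3}.\qedhere$$
\end{proof}

\section{Coprime actions}

Throughout this section $r$ is a skew prime and $T$ is a finite $r$-group. The following factorization is what produces swaps.

\begin{lemma}\label{factor}
Let $T$ act on a finite $2$-group $P$ with $[P,T]=P$. Let $N$ be a proper $T$-invariant normal subgroup of $P$ such that $V=P/N$ is elementary abelian and irreducible as a $T$-module. Put $D=[N,T]$. Then
$$N=(gDg^{-1})D\qquad\text{for every }g\in P\setminus N.$$
\end{lemma}

\begin{proof}
We have $[V,T]=V$, so $V$ is nontrivial and has no nonzero fixed vector. Both $D$ and $gDg^{-1}=[N,gTg^{-1}]$ are normal in $N$, and hence so is their product $E$.

We first show that $E$ is normal in $PT$. Any subgroup of $N$ containing $[N,T]$ is normalized by $T$. Thus $T$ normalizes $E$, and for the same reason so does $gTg^{-1}$. The normalizer of $E$ in $P$ is therefore $T$-invariant, and it contains $N$ and all the elements $gtg^{-1}t^{-1}$ with $t\in T$. These elements do not all lie in $N$, as $gN$ is not a fixed vector. By irreducibility the normalizer is $P$.

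The centralizer of $N/E$ in $PT$ is a normal subgroup containing $T$, so it contains $[P,T]=P$. That is, $N/E$ is central in $PT/E$.

Suppose that $E\neq N$, and choose a subgroup $E'$ of index $2$ in $N$ containing $E$. It is normal in $PT$, and $P/E'$ is a central extension of $V$ by $N/E'\cong\F_2$. Squaring in $P/E'$ defines a $T$-invariant quadratic form on $V$, which vanishes by Lemma \ref{forms}. So $P/E'$ is elementary abelian. By Maschke's theorem it is the direct sum of $V$ and a one-dimensional trivial module. This contradicts $[P,T]=P$.
\end{proof}

\begin{proposition}\label{twogroup}
Let $T$ act on a finite $2$-group $R$. Suppose that $RT$ acts on a set $X$, that $R$ is transitive, and that $T$ fixes a point $x$. Then $s(R,X)\geq|T^X|^{3/4}$.
\end{proposition}

\begin{proof}
Call a triple $(S,C,Z)$ \emph{admissible} if
\begin{itemize}
\item $S\leq T$ and $C\leq R$, and $S$ centralizes $C$;
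\item $Z\subseteq Cx$, and any two distinct points of $Z$ are swapped by $C$;
\item $|Z|\geq[T:S]^{3/4}$.
\end{itemize}
The triple $(T,1,\{x\})$ is admissible. Choose an admissible triple with $|S|$ as small as possible. If $S$ acts trivially on $X$, then $[T:S]\geq|T^X|$ and we are done. We assume that it does not, and construct an admissible triple with a smaller first term.

Let $P$ be minimal among the subgroups of $R$ that are normalized by $C$ and $S$ and for which $[P,S]$ does not fix $x$. By (\ref{trivial}), $R$ is such a subgroup, so $P$ exists. The subgroup $[P,S]$ is also normalized by $C$ and $S$. Theorem \ref{coprime} and minimality give $[P,S]=P$.

Let $N$ be maximal among the proper subgroups of $P$ that are normal in $PCS$, and put $V=P/N$. This is a minimal normal subgroup of $PCS/N$, contained in the normal $2$-subgroup $PC/N$. It meets the center of $PC/N$ nontrivially, so it lies in that center and is elementary abelian. Hence $V$ is irreducible as an $S$-module, and Lemma \ref{factor} applies to $S$, $P$ and $N$.

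By minimality of $P$, the group $D=[N,S]$ fixes $x$. Since $C$ normalizes $D$,
\begin{equation}\label{fixes}
D\text{ fixes }Cx\text{ pointwise.}
\end{equation}
The group $S$ also fixes $Cx$ pointwise, so by (\ref{trivial}) it acts trivially on $NCx$.

As $V$ is central in $PC/N$, the subgroup $NC$ is normal in $PC$. Moreover $V\cap(NC/N)$ is trivial, because $S$ centralizes $NC/N$ and fixes no nonzero vector of $V$. We can thus identify $PC/NC$ with the $S$-module $V$.

\begin{claim}\label{stabilizer}
The stabilizer of $x$ in $PC$ is contained in $NC$.
\end{claim}

\begin{proof}
The stabilizer is $S$-invariant, so its image in $V$ is $0$ or $V$. In the second case $PCx=NCx$, and $S$ acts trivially on $Px$. By (\ref{trivial}), this contradicts the choice of $P$.
\end{proof}

Let $g_1,\ldots,g_{|V|}$ represent the cosets of $N$ in $P$, and put $Z'=\bigcup_i g_iZ$. By Claim \ref{stabilizer} the sets $g_iNCx$ are pairwise disjoint, so $|Z'|=|V|\,|Z|$.

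\begin{claim}\label{swaps}
Any two distinct points of $Z'$ are swapped by $PC$.
\end{claim}

\begin{proof}
Two points in the same set $g_iZ$ are swapped by $g_iCg_i^{-1}$. In the remaining case we can translate the pair to one of the form $y,gz$, where $y,z\in Z$ and $g\in P\setminus N$. Choose $c\in C$ with $cy=z$ and $cz=y$, taking $c=1$ if $y=z$. Since $c$ centralizes $V$ and $V$ has exponent $2$, the element $gcgc^{-1}$ lies in $N$. By Lemma \ref{factor},
$$gcgc^{-1}=u'u\qquad\text{for some }u'\in gDg^{-1},\ u\in D.$$
By (\ref{fixes}), $u$ fixes $y$ and $u'$ fixes $gz$. For $h=(u')^{-1}gc$ we get
$$hy=(u')^{-1}gz=gz,\qquad h(gz)=(u')^{-1}gcgc^{-1}y=uy=y.\qedhere$$
\end{proof}

Let $S'$ be the kernel of the action of $S$ on $V$. It is a proper normal subgroup of $S$.

\begin{claim}\label{centralizes}
$S'$ centralizes $PC$.
\end{claim}

\begin{proof}
Put $P_0=C_P(S')$. This subgroup is normalized by $C$ and $S$. As $[P,S']\leq N$, Theorem \ref{coprime} shows that $P_0$ maps onto $V$. Then $[P_0,S]$ maps onto $[V,S]=V$, so it does not fix $x$, by Claim \ref{stabilizer}. Minimality gives $P_0=P$. Finally, $S'$ centralizes $C$ because $S$ does.
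\end{proof}

By Lemma \ref{order} we have $|V|\geq[S:S']^{3/4}$, so $|Z'|\geq[T:S']^{3/4}$. With Claims \ref{swaps} and \ref{centralizes}, this shows that $(S',PC,Z')$ is admissible, a contradiction.
\end{proof}

\section{Arbitrary finite groups}

In Theorem \ref{groups} nothing is assumed about the kernel of the action on $Y$, so $T$ need not normalize a suitable $2$-subgroup of $G$. We find a $T$-invariant $2$-group in a section of $G$ instead.

\begin{proof}[Proof of Theorem \ref{groups}]
Let $x\in X$ be fixed by $T$. Let $M$ be the kernel of the action on $Y$, and let $N$ be the preimage in $G$ of a transitive normal $2$-subgroup of $G^Y$.

Intersecting $N$ with a Sylow $r$-subgroup of $G$ that contains $T$, we get a Sylow $r$-subgroup $Q$ of $N$ normalized by $T$. Since $N/M$ is a $2$-group, $Q$ is a Sylow subgroup of $M$. Let $L$ be the normalizer of $Q$ in $N$. It is normalized by $T$, and $N=ML$ by the Frattini argument.

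The order of $L/Q$ is prime to $r$, and hence so is the number of its Sylow $2$-subgroups. One of them, say $R=P/Q$, is therefore $T$-invariant. As $L/Q$ maps onto the $2$-group $N/M$, so does $R$. In particular $R$ is transitive on $Y$.

The group $R\rtimes T$ acts on the set of $Q$-orbits in $X$, and $T$ fixes $\bar x=Qx$. Let $\bar X=R\bar x$. The map $X\to Y$ is constant on $Q$-orbits and induces a $T$-equivariant surjection $\bar X\to Y$. By Proposition \ref{twogroup},
$$s(R,\bar X)\geq|T^{\bar X}|^{3/4}\geq|T^Y|^{3/4}.$$

It remains to find a copy of the action of $R$ on $\bar X$ inside $X$. Let $S_0$ be a Sylow $2$-subgroup of the stabilizer $P_x$, and let $R_0$ be a Sylow $2$-subgroup of $P$ containing $S_0$. The projection $R_0\to R$ is an isomorphism. The stabilizer of $\bar x$ in $R$ is $QP_x/Q$. This is a $2$-group and a quotient of $P_x$, so it is the image of $S_0$. Thus the stabilizer of $\bar x$ in $R_0$ is $S_0$, which fixes $x$. It follows that $R_0x\to\bar X$ is an isomorphism of $R_0$-sets, and
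$$s(G,X)\geq s(R_0,R_0x)=s(R,\bar X).\qedhere$$
\end{proof}

\section{Square roots}\label{sec:roots}

Fix an odd prime $r$ and an integer $k\geq1$, and consider the ring
$$W=\big(\F_2[t]/(t^r-1)\big)^k.$$
Let $e_j\in W$ have $1$ in the $j$-th coordinate and $0$ elsewhere, and let $t_j\in W$ have $t$ in the $j$-th coordinate and $1$ elsewhere. The units $t_j$ generate a group $\Theta\cong(\Z/r\Z)^k$. The free group $F$ on $a_1,\ldots,a_k,b_1,\ldots,b_k$ acts on $W$ by
\begin{equation}\label{action}
a_j\cdot u=t_ju,\qquad b_j\cdot u=u+e_j,
\end{equation}
and $F^W=W\rtimes\Theta$. Any two points of $W$ are swapped by a translation. We show that when $r$ is not skew, nearly all swaps can be removed by passing to a finite cover in which the $a_j$ still have a common fixed point. The first step uses a central extension of the kind familiar from Suzuki $2$-groups \cite{higman}.

\begin{proposition}\label{even}
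If $r$ is not skew, then $F$ has a subgroup $H$ of finite index such that $H$ contains $a_1,\ldots,a_k$, fixes $0\in W$, and every point of $F/H$ is swapped with at most one other point.
\end{proposition}

\begin{proof}
Call a pair $H\trianglelefteq J$ of finite-index subgroups of $F$ \emph{good of rank $m$} if
\begin{itemize}
\item $H$ contains $a_1,\ldots,a_k$ and fixes $0\in W$;
\item $J/H\cong(\Z/2\Z)^m$;
\item every $g\in F$ with $g^2\in H$ belongs to $J$.
\end{itemize}
It suffices to find a good pair of rank at most $1$. Indeed, if $g$ interchanges $H$ with another coset, then $g^2\in H$, so that coset is $gH\subseteq J$.

We first construct a good pair of some rank. Choose $e$ with $2^e\equiv-1\pmod r$, and write $\bar u=u^{2^e}$ for $u\in W$. This is a ring endomorphism which inverts every element of $\Theta$. Define a group $U$ on the set $W\times W$ by
$$(u,s)(v,s')=(u+v,\ s+s'+u\bar v).$$
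The group $\Theta$ acts on $U$ by automorphisms through multiplication in the first coordinate. It centralizes the elementary abelian subgroup $Z=\{0\}\times W$. We have $(u,s)^2=(0,u^{2^e+1})$, and $W$ has no nonzero nilpotent elements because $t^r-1$ is separable. Hence all involutions of $U$ lie in $Z$.

Define $\rho:F\to U\rtimes\Theta$ by $\rho(a_j)=t_j$ and $\rho(b_j)=(e_j,0)$. Modulo $Z$, this is the action (\ref{action}). Put
$$H=\rho^{-1}(\Theta),\qquad J=\rho^{-1}(Z\times\Theta).$$
The first two conditions are clear. If $g^2\in H$, then $\rho(g)^r$ has order at most $2$, so it lies in $U$ and hence in $Z$. Therefore $\rho(g)=\rho(g)^r\rho(g^2)^{(1-r)/2}\in Z\times\Theta$. So the pair is good.

Now let $H\trianglelefteq J$ be any good pair of rank $m\geq2$; we lower its rank. Let $E=Q_8\times(\Z/4\Z)^{m-2}$, where $Q_8$ is the quaternion group. The elements of order at most $2$ in $E$ form a central subgroup $E_0\cong(\Z/2\Z)^{m-1}$, and $E/E_0\cong J/H$. The elements $a_j$ belong to a common free basis of $J$, since they label loops at the base vertex of its Schreier graph. Hence the quotient map $J\to E/E_0$ lifts to a homomorphism $\lambda:J\to E$ that kills every $a_j$.

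Let $H'=\ker\lambda$. Then $H'\trianglelefteq H$, and $H/H'$ embeds in $E_0$. If $g^2\in H'$, then $g\in J$ and $\lambda(g)^2=1$, so $\lambda(g)\in E_0$ and $g\in H$. Thus $H'\trianglelefteq H$ is a good pair of rank less than $m$.
\end{proof}

\section{Extending partial automorphisms}\label{sec:eppa}

\begin{definition}
Let $r$ be an odd prime and $k\geq1$. The vertices of $A_{r,k}$ are a point $x$ and the elements of
$$\Delta=\{1,\ldots,k\}\times\Z/r\Z\times\F_2.$$
We put $(j,i,\varepsilon)\to(j',i',\varepsilon')$ if $j<j'$, or if $j=j'$ and $i'-i\in\{1,\ldots,(r-1)/2\}$. We also put
$$(j,i,1)\to x\to(j,i,0)\qquad\text{for all }j,i.$$
The family $\Phi_{r,k}$ consists of the following maps, for $1\leq j\leq k$.
\begin{itemize}
\item The automorphism $\alpha_j$ of $A_{r,k}$ sends each $(j,i,\varepsilon)$ to $(j,i+1,\varepsilon)$ and fixes all other vertices, including $x$.
\item The automorphism $\beta_j$ of $\Delta$ interchanges $(j,0,0)$ and $(j,0,1)$ and fixes the rest of $\Delta$. It is undefined at $x$.
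\end{itemize}
\end{definition}

The only non-adjacent pairs in $A_{r,k}$ are the pairs $\{(j,i,0),(j,i,1)\}$, and they form a matching. A \emph{transversal} is a subset of $\Delta$ containing exactly one vertex from each of these pairs. We identify the transversal $\{(j,i,u_{ji})\}_{j,i}$ with the element $(\sum_iu_{ji}t^i)_j$ of the ring $W$ from Section \ref{sec:roots}. Then $\alpha_j$ and $\beta_j$ act on transversals as $a_j$ and $b_j$ do in (\ref{action}), and the out-neighbors of $x$ form the transversal $0$.

\begin{proof}[Proof of Theorem \ref{parity}]
(i) Let $B$ be a witness for $\Phi_{r,k}$, and let $G\leq\Aut(B)$ be generated by extensions of the maps $\alpha_j$ and $\beta_j$. Then $G$ preserves $\Delta$, and it acts on the transversals with $G^W=W\rtimes\Theta$. The translations form a transitive normal $2$-subgroup of $G^W$. Sending a vertex to its set of out-neighbors in $\Delta$ gives an equivariant map $Gx\to W$.

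The extensions of the $\alpha_j$ fix $x$, so the stabilizer $G_x$ induces $\Theta$ on $W$. A Sylow $r$-subgroup $T$ of $G_x$ thus has $|T^W|=r^k$. Theorem \ref{groups} gives $s(G,Gx)\geq r^{3k/4}$, and Lemma \ref{orient} gives an independent set of at least this size.

(ii) Take $H\leq F$ from Proposition \ref{even}. Let $F$ act on $\Delta$ by $a_j\mapsto\alpha_j$ and $b_j\mapsto\beta_j$. We define an $F$-invariant directed graph $B$ on the disjoint union of $\Delta$ and $F/H$. Keep the edges of $\Delta$, and on $F/H$ use the directed graph from the second part of Lemma \ref{orient}. For $v\in\Delta$, put $gH\to v$ if $v$ belongs to the transversal $g\cdot0$, and $v\to gH$ otherwise. This is well defined because $H$ fixes $0$.

Identifying $x$ with the coset $H$ embeds $A_{r,k}$ in $B$. The automorphism $b_j$ extends $\beta_j$, and $a_j$ extends $\alpha_j$ because $a_j\in H$. Every vertex of $B$ is adjacent to all but at most one of the others, so $B\in\K_3$.
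\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The order of $2$ modulo $7$ is $3$, and $7^{3/4}>4$. Apply Theorem \ref{parity}(i) to $A_{7,k}$.
\end{proof}

Taking $k=1$ and letting $r$ run through the primes congruent to $7$ modulo $8$, we see that two partial isomorphisms already suffice for the negative answer to Question \ref{question}.

The following upper bound is an instance of the valuation construction of \cite{hkn}; see also \cite{bchk}. We recall the short argument.

\begin{proposition}\label{upper}
Every directed graph $A$ on $m\geq 1$ vertices has a witness on $m3^{m-1}$ vertices.
\end{proposition}

\begin{proof}
Let $B$ consist of the pairs $(v,f)$ with $v\in A$ and $f:A\setminus\{v\}\to\Z/3\Z$. Put $(v,f)\to(w,f')$ if $v\neq w$ and $f(w)-f'(v)=1$. Embed $A$ by $v\mapsto(v,f_v)$, where $f_v(w)$ is $1$ if $v\to w$ and $0$ otherwise.

Extend a given partial isomorphism $\varphi$ to a permutation $\pi$ of $A$. For $v\in\operatorname{dom}\varphi$ and $w\neq v$, put $c(v,w)=f_{\pi v}(\pi w)-f_v(w)$. If $w\in\operatorname{dom}\varphi$ as well, then $c(v,w)=c(w,v)$, because $\varphi$ preserves $f_v(w)-f_w(v)$. So $c$ extends to a symmetric function on all pairs of distinct vertices. The map
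$$(v,f)\mapsto\big(\pi v,\ (f+c(v,\cdot))\circ\pi^{-1}\big)$$
is an automorphism of $B$ extending $\varphi$.
\end{proof}

\section{Conjugacy classes}

We conclude with Theorem \ref{generic}, whose proof is independent of the preceding sections. Part (ii) is in the spirit of Siniora's result \cite{siniora} that ample generics for the random tournament imply the Hrushovski property.

\begin{proof}[Proof of Theorem \ref{generic}(i)]
Let $A$ have vertices $x,y,z,w,u_1,\ldots,u_{n-3}$ and just three edges,
$$x\to y,\qquad x\to z,\qquad w\to z.$$
The non-adjacent pairs among the first four vertices form the path $x,w,y,z$, so $A\in\K_n$. Let $\varphi$ fix $x$ and all the $u_i$, and interchange $y$ and $z$. It is undefined at $w$.

Suppose that $B\in\K_n$ contains $A$ and that $g\in\Aut(B)$ extends $\varphi$. Let $B_0$ be the set of vertices that are different from, and not adjacent to, all the $u_i$. It is $g$-invariant and has no independent set of size $3$. Let $C$ be the connected component of $x$ in the non-adjacency graph on $B_0$. It is $g$-invariant and contains $y$ and $z$, so the restriction of $g$ to $C$ has even order. Some power $\tau$ of this restriction is an involution.

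The involution $\tau$ fixes $x$ and moves some point of $C$. By connectedness there are non-adjacent $u,v\in C$ with $\tau u=u$ and $\tau v\neq v$. Then $u$ is not adjacent to $\tau v$ either, and $v$ is not adjacent to $\tau v$ because they are swapped. Thus $\{u,v,\tau v\}$ is an independent set in $B_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}(ii)]
Write $G=\Aut(\Gamma_n)$. For a finite partial isomorphism $\psi$, let $[\psi]$ be the open set of its extensions in $G$. Regard the directed graph $A$ above as a subgraph of $\Gamma_n$. The orbit of $w$ under any $g\in[\varphi]$ is infinite, since otherwise its union with $A$ would be a witness for $\varphi$ in $\K_n$.

Given two members of $\K_n$ with partial isomorphisms, take their disjoint union and direct all edges between them from the first to the second. The result is in $\K_n$, and the union of the two maps is a partial isomorphism. By homogeneity, every nonempty open conjugation-invariant subset of $G$ is therefore dense. Hence a nonmeager conjugacy class is dense, and contains some $g\in[\varphi]$.

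Suppose there is such a $g$. The stabilizer $G_w$ has countable index, so the set of $G_w$-conjugates of $g$ is nonmeager, and its closure contains some $[\psi]$. Replacing $g$ by a $G_w$-conjugate, we may assume that $g\in[\psi]$; the orbit of $w$ is still infinite. For $h\in G$ put
$$E(h)=\{k>0: w\to h^kw\}.$$
This set is unchanged by conjugation by $G_w$, and each condition $k\in E(h)$ is clopen. So $E(h)=E(g)$ for all $h\in[\psi]$.

Let $S$ consist of $w$ and the domain and range of $\psi$. Choose $m$ such that $g^iw\notin S$ whenever $|i|>m$. Two of the $n$ vertices $g^{j(2m+1)}w$, $0\leq j<n$, are adjacent. Hence $w$ is adjacent to $g^kw$ for some $k>2m$. Reverse the edge between $g^iw$ and $g^{i+k}w$ for every $i\in\Z$, and call the resulting directed graph $\Gamma'$. It has the same independent sets as $\Gamma_n$, it agrees with $\Gamma_n$ on $S$, and $g$ is still an automorphism of it.

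The subgraph of $\Gamma'$ on $S\cup\{gw,\ldots,g^kw\}$ thus has an embedding $\iota$ into $\Gamma_n$ that fixes $S$ pointwise. By homogeneity there is $h\in G$ with $h(\iota v)=\iota(gv)$ for all $v$ in $\operatorname{dom}\psi\cup\{w,\ldots,g^{k-1}w\}$. Then $h\in[\psi]$ and $h^kw=\iota(g^kw)$. So $k$ belongs to exactly one of $E(g)$ and $E(h)$, a contradiction.
\end{proof}

\end{document}
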